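\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Def}[Th]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Strict monotonicity of the mixed volume]{A short proof of the criteria for strict monotonicity of the mixed volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
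Bihan and Soprunov determined when nested convex polytopes $P_i\subseteq Q_i$ in $\R^n$ satisfy $V(P_1,\dots,P_n)<V(Q_1,\dots,Q_n)$. We give a short proof of their theorem. Supporting hyperplanes of the $P_i$ with a common outer normal cut caps off the $Q_i$. By lifting the $Q_i$ to $\R^{n+1}$ in two explicit ways, we show that the difference of the two mixed volumes is at least the mixed volume of any one such tuple of caps, and at most a finite sum of these mixed volumes. Both criteria of Bihan and Soprunov follow.
\end{abstract}

\maketitle

\section{Introduction}

To any convex bodies $K_1,\dots,K_n$ in $\R^n$ Minkowski attached a non-negative number $V(K_1,\dots,K_n)$, their mixed volume. It cannot decrease when the bodies are enlarged: if $K_i\subseteq L_i$ for all $i$, then
$$V(K_1,\dots,K_n)\leq V(L_1,\dots,L_n).$$
Unlike the ordinary volume, it may stay the same. The question of when this happens goes back to Minkowski; see \cite{vHW} for its history and for results on general convex bodies. For polytopes it was answered by Bihan and Soprunov \cite{BS}. Their main theorem is a criterion in terms of faces (Theorem~\ref{T:first} below), and they also give an equivalent criterion in terms of Cayley polytopes (Theorem~\ref{T:second}). Our goal is a simpler proof of these results, with no restriction on the polytopes.

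Three kinds of proof are known to us. For rational polytopes, Rojas \cite[Corollary 9]{Ro} had earlier derived a criterion from the Bernstein--Kushnirenko--Khovanskii count of the roots of a polynomial system; Mondal \cite[Corollary VII.31]{Mo} also argues in this way. The first proof in \cite{BS} changes one polytope at a time and combines the inductive formula for the mixed volume with a truncation and an exchange of basis vectors. As written, it needs the truncated polytopes to be full-dimensional, see Example~\ref{Ex:segments}. The second proof in \cite{BS} has no such restriction. It passes to the Cayley polytope, extends regular triangulations by generic perturbations, and returns through the Cayley trick.

Our proof uses none of these tools. Given polytopes $P_i\subseteq Q_i$ and $u\neq0$, let $B_{i,u}$ be the cap cut off $Q_i$ by the supporting hyperplane of $P_i$ with outer normal $u$. We show in Proposition~\ref{P:caps} that, for every $u\ne0$ and some finite set $W$ of non-zero vectors,
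$$V(B_{1,u},\dots,B_{n,u})\ \leq\ V(Q_1,\dots,Q_n)-V(P_1,\dots,P_n)\ \leq\ \sum_{w\in W}V(B_{1,w},\dots,B_{n,w}).$$
So the difference is positive exactly when some tuple of caps has positive mixed volume, and this is the theorem. Each inequality comes from substituting one explicit lift into a known subdivision formula, whose short proof we include. The complete argument consists of Lemma~\ref{L:lift}, Proposition~\ref{P:caps} and the few lines that prove Theorem~\ref{T:first}. The only results on mixed volumes that it quotes are the textbook Theorems~\ref{T:MV} and~\ref{T:essential}, which are also used in \cite{BS}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Convex bodies and polytopes are non-empty, compact and convex, and may have any dimension. A bold letter stands for an $n$-tuple, so that $V(\bP)=V(P_1,\dots,P_n)$. Statements in \cite{BS} are numbered as in the arXiv version.

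\subsection*{Mixed Volume}
The support function of a convex body $K$ and its face in the direction $u$ are
$$h_K(u)=\max_{x\in K}\la u,x\ra,\qquad K^u=\{x\in K\ |\ \la u,x\ra=h_K(u)\}.$$
A linear function is maximized on a Minkowski sum one summand at a time, so $(K+L)^u=K^u+L^u$.

\begin{Th}[{\cite[Theorem 5.1.7 and (5.25)]{S}}]\label{T:MV}
For convex bodies $K_1,\dots,K_n$ in $\R^n$, the volume $\Vol_n(\lambda_1K_1+\dots+\lambda_nK_n)$ is a polynomial in $\lambda_1,\dots,\lambda_n\geq0$. Its coefficient of $\lambda_1\cdots\lambda_n$ is $n!\,V(K_1,\dots,K_n)$. The mixed volume is non-negative, continuous, and monotone under inclusion.
\end{Th}

\subsection*{Essential Collections}
A collection $\{K_1,\dots,K_n\}$ of convex bodies in $\R^n$, with repetitions allowed, is called {\it essential} if $\dim\sum_{i\in I}K_i\geq|I|$ for all non-empty $I\subseteq[n]$. This property depends only on the affine hulls of the $K_i$.

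\begin{Th}[{\cite[Theorem 5.1.8]{S}}]\label{T:essential}
One has $V(K_1,\dots,K_n)>0$ if and only if $\{K_1,\dots,K_n\}$ is essential, and if and only if one can choose segments $E_i\subseteq K_i$ with linearly independent directions.
\end{Th}

\subsection*{Lifts}
Let $\pi:\R^n\times\R\to\R^n$ be the projection $(x,t)\mapsto x$. A {\it lift} of a polytope $R\subset\R^n$ is a polytope $\hat R\subset\R^n\times\R$ with $\pi(\hat R)=R$. Once a lift is chosen, each $w\in\R^n$ determines a {\it cell}
$$R(w)=\pi\big(\hat R^{(w,1)}\big)\subseteq R,$$
the projection of the face of $\hat R$ on which $\la w,x\ra+t$ is largest.

The next formula is due to Khovanskii \cite[\S4, Lemma 2]{Kh}, and we state it essentially as in \cite[Lemma 2.17]{Se}. For generic lifts see Betke \cite{Be} and Huber and Sturmfels \cite{HS}. The proof is the standard one.

\begin{Lemma}\label{L:lift}
For any lifts of polytopes $Q_1,\dots,Q_n\subset\R^n$,
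\begin{equation}\label{E:lift}
V(Q_1,\dots,Q_n)=\sum_{w\in\R^n}V(Q_1(w),\dots,Q_n(w)),
\end{equation}
and only finitely many terms are non-zero.
\end{Lemma}

\begin{proof}
For a single lifted polytope $R$ we have
\begin{equation}\label{E:tile}
\Vol_n(R)=\sum_{w}\Vol_n(R(w)),
\end{equation}
with finitely many non-zero terms. This is trivial if $\dim R<n$. Otherwise, the upper boundary of $\hat R$ is the graph of a concave piecewise affine function on $R$. The $n$-dimensional cells are its domains of linearity, $R(w)$ being the one with gradient $-w$, and these domains tile $R$.

Apply \eqref{E:tile} to $R=\sum\lambda_iQ_i$ with the lift $\hat R=\sum\lambda_i\hat Q_i$, where all $\lambda_i>0$. Since faces add, $R(w)=\sum\lambda_iQ_i(w)$. The dimension of this cell does not depend on the $\lambda_i$, so the same finitely many $w$ contribute for all of them. Comparing the coefficients of $\lambda_1\cdots\lambda_n$ in \eqref{E:tile} gives \eqref{E:lift}.
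\end{proof}

\section{First criterion}

From now on $P_i\subseteq Q_i$, for $i\in[n]$, are polytopes in $\R^n$.

\begin{Def}
For $u\neq0$, the {\it cap} of $Q_i$ over $P_i$ in the direction $u$ is the polytope
$$B_{i,u}=\{x\in Q_i\ |\ \la u,x\ra\geq h_{P_i}(u)\}.$$
We put $\bB_u=(B_{1,u},\dots,B_{n,u})$. We say that $P_i$ {\it touches} a face of $Q_i$ if the two have a common point.
\end{Def}

\begin{Prop}\label{P:caps}\
\begin{enumerate}
\item[(a)] $V(\bQ)\geq V(\bP)+V(\bB_u)$ for every $u\neq0$.
\item[(b)] $V(\bQ)\leq V(\bP)+\sum_{w\in W}V(\bB_w)$ for some finite set $W\subset\R^n\setminus\{0\}$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) We fold $Q_i$ along the base of its cap. Fix $c\geq\max_i\big(h_{Q_i}(u)-h_{P_i}(u)\big)$ and take the lifts
$$\hat Q_i=\{(x,t)\in Q_i\times[-c,0]\ |\ \la u,x\ra+t\leq h_{P_i}(u)\}.$$
The maximum of $t$ on $\hat Q_i$ is $0$, and it is attained on $P_i\times\{0\}$. Thus $Q_i(0)\supseteq P_i$. The maximum of $\la u,x\ra+t$ is $h_{P_i}(u)$, and it is attained exactly over the points of $B_{i,u}$. Thus $Q_i(u)=B_{i,u}$. Now keep only the terms $w=0$ and $w=u$ in \eqref{E:lift}.

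(b) We place $P_i$ above $Q_i$. Take the lifts
$$\hat Q_i=\conv\big((P_i\times\{0\})\cup(Q_i\times\{-1\})\big).$$
Then $Q_i(0)=P_i$. If $w\ne0$ and $(x,t)$ maximizes $\la w,x\ra+t$ on $\hat Q_i$, then $t\leq0$ and $P_i\times\{0\}\subseteq\hat Q_i$ give
$$\la w,x\ra\geq\la w,x\ra+t\geq h_{P_i}(w).$$
Thus $Q_i(w)\subseteq B_{i,w}$. So in \eqref{E:lift} the term $w=0$ equals $V(\bP)$, and each of the finitely many other non-zero terms is at most $V(\bB_w)$.
\end{proof}

We can now prove the main theorem of \cite{BS}.

\begin{Th}[{\cite[Theorem 3.3]{BS}}]\label{T:first}
Let $P_i\subseteq Q_i$, for $i\in[n]$, be convex polytopes in $\R^n$. For $u\in\mS^{n-1}$ let $T_u$ be the set of those $i$ for which $P_i$ touches $Q_i^u$. Then $V(P_1,\dots,P_n)<V(Q_1,\dots,Q_n)$ if and only if
\begin{equation}\label{E:faces}
\{Q_i^u\ |\ i\in T_u\}\cup\{Q_i\ |\ i\in[n]\setminus T_u\}
\end{equation}
is an essential collection for some $u\in\mS^{n-1}$.
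\end{Th}

\begin{proof}
By Proposition~\ref{P:caps} and Theorem~\ref{T:essential}, we have $V(\bP)<V(\bQ)$ if and only if $\bB_u$ is essential for some $u\neq0$, which we may scale to unit length. If $i\in T_u$, then $h_{P_i}(u)=h_{Q_i}(u)$ and $B_{i,u}=Q_i^u$. If $i\notin T_u$, then $h_{P_i}(u)<h_{Q_i}(u)$, so $B_{i,u}$ contains a non-empty relatively open subset of $Q_i$ and has the same affine hull as $Q_i$. Hence $\bB_u$ is essential exactly when \eqref{E:faces} is.
\end{proof}

\begin{Rem}
The closest earlier argument is the second proof of Bihan and Soprunov. The caps, and their comparison with \eqref{E:faces}, come from \cite[Theorem 4.4 and Remark 4.5]{BS}. Height functions shaped like our two lifts occur in the proof of \cite[Lemma 4.3]{BS}, where they are perturbed in order to triangulate a Cayley polytope. Our contribution is the observation that such lifts can be applied directly to the $Q_i$, with no perturbation, because the caps are then cells in (a) and contain the cells in (b). This gives both implications together with the bounds of Proposition~\ref{P:caps}. Selyanin \cite{Se} uses formula \eqref{E:lift} for a neighboring problem, the mixed volume of semi-interlaced subpolytopes of one polytope.
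\end{Rem}

The applications to polynomial systems in \cite{BS} rest on the case where all the $Q_i$ coincide. According to \cite[\S1]{Se}, this case was first stated by Esterov. Related sufficient conditions for equality were found by Chen \cite{Ch}.

\begin{Cor}[{\cite[Corollary 3.7]{BS}}]
Let $P_1,\dots,P_n$ be polytopes inside an $n$-dimensional polytope $Q\subset\R^n$. Then $V(P_1,\dots,P_n)<\Vol_n(Q)$ if and only if some proper face $F$ of $Q$ is touched by at most $\dim F$ of the $P_i$.
\end{Cor}

\begin{proof}
The proper faces of $Q$ are the $Q^u$ with $u\in\mS^{n-1}$. Here \eqref{E:faces} consists of $|T_u|$ copies of $Q^u$ and $n-|T_u|$ copies of $Q$. It is essential if and only if $\dim Q^u\geq|T_u|$.
\end{proof}

\section{Second criterion}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The {\it Cayley polytope} $\cC(\bP)$ is the convex hull of the sets $P_i\times\{e_i\}$. It lies in the $(2n-1)$-dimensional affine space
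$$H=\{(x,y)\in\R^n\times\R^n\ |\ y_1+\dots+y_n=1\},$$
and its slice at $y=e_i$ is $P_i\times\{e_i\}$. A {\it fully mixed simplex} is a $(2n-1)$-dimensional simplex of the form $\cC(\bE)$ with all $\dim E_i\geq1$. Since such a simplex has $2n$ affinely independent vertices, this says precisely that the $E_i$ are segments with linearly independent directions.

Proposition~\ref{P:caps} takes care of the part of the next theorem that required triangulations. What remains is a separation argument, for which we follow \cite{BS}.

\begin{Th}[{\cite[Theorem 4.4]{BS}}]\label{T:second}
For convex polytopes $P_i\subseteq Q_i$ in $\R^n$, the following are equivalent:
\begin{enumerate}
\item $V(P_1,\dots,P_n)<V(Q_1,\dots,Q_n)$;
\item the closure of $\cC(\bQ)\setminus\cC(\bP)$ contains a fully mixed simplex;
\item $\{B_{1,u},\dots,B_{n,u}\}$ is essential for some $u\neq0$.
\end{enumerate}
\end{Th}

\begin{proof}
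Conditions (1) and (3) are equivalent by Proposition~\ref{P:caps} and Theorem~\ref{T:essential}.

Assume (3), and choose segments $E_i\subseteq B_{i,u}$ with linearly independent directions. The affine function $\la u,x\ra-\sum h_{P_i}(u)y_i$ is non-constant on $H$, non-positive on $\cC(\bP)$, and non-negative on $\cC(\bE)$. It is therefore positive on the interior of $\cC(\bE)$ in $H$. This interior lies in $\cC(\bQ)\setminus\cC(\bP)$, which gives (2).

Assume that (2) holds with the simplex $\cC(\bE)$. Then $E_i\subseteq Q_i$, so $V(\bQ)>0$. If $V(\bP)=0$, we have (1). Otherwise $\cC(\bP)$ contains a fully mixed simplex by Theorem~\ref{T:essential}, so it has non-empty interior in $H$. By (2) this interior misses $\cC(\bE)$. Hence some non-constant affine function on $H$ is non-positive on $\cC(\bP)$ and non-negative on $\cC(\bE)$. Writing it as $\la u,x\ra-\sum c_iy_i$, we get
$$h_{P_i}(u)\leq c_i\leq\la u,x\ra\quad\text{for all }i\in[n]\text{ and }x\in E_i.$$
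Here $u\neq0$, since $u=0$ would force all $c_i=0$. Thus $E_i\subseteq B_{i,u}$, and (3) holds.
\end{proof}

\section{Examples}

The first example shows where truncation fails for lower-dimensional polytopes. The second concerns general convex bodies.

\begin{Ex}\label{Ex:segments}
In $\R^2$ take $Q_i=[0,e_i]$, $P_i=\{0\}$ and $u=(1,1)/\sqrt2$. Then $T_u$ is empty and \eqref{E:faces} is the essential collection $\{Q_1,Q_2\}$. The proof of \cite[Theorem 3.3]{BS} truncates each $Q_i$ by a line orthogonal to $u$, and needs one of the truncated polytopes to have an edge as its face in the direction $u$. Here both faces are points, so that step fails. The statement is not affected, as it also follows from \cite[Theorem 4.4]{BS}. In our proof this example is not special: $B_{i,u}=Q_i$, and Proposition~\ref{P:caps}(a) is the equality $\frac12=0+\frac12$.
\end{Ex}

\begin{Ex}
Let $K_i\subseteq L_i$ be arbitrary convex bodies, let $u\ne0$, and put $C_i=\{x\in L_i\ |\ \la u,x\ra\geq h_{K_i}(u)\}$. Choose polytopes $P_i\subseteq K_i$ and $D_i\subseteq C_i$, and set $Q_i=\conv(P_i\cup D_i)\subseteq L_i$. Then $D_i\subseteq B_{i,u}$, so $V(\mathbf L)\geq V(\bP)+V(\mathbf D)$ by Proposition~\ref{P:caps}(a). Letting $P_i\to K_i$ and $D_i\to C_i$ gives
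$$V(L_1,\dots,L_n)\geq V(K_1,\dots,K_n)+V(C_1,\dots,C_n).$$
Thus an essential collection of caps forces strict monotonicity for all convex bodies. The converse does not extend. If $K_1=K_2=L_2$ is the unit disk in $\R^2$ and $L_1=2K_1$, then $V(K_1,K_2)=\pi<2\pi=V(L_1,L_2)$, although $C_2$ is a point for every $u$.
\end{Ex}

\end{document}
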